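# Sharp exceptional set estimates for the packing dimension of planar projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the set of directions in which the projection of a planar analytic set $E$ has packing dimension at most $u$. If $\dim_H E\ge t$, we prove that this set has packing dimension at most $2u-t$ for all $u$ in an interval starting at $t/2$. This bound is sharp, and it proves a conjecture of Orponen. If only $\dim_P E\ge t$, we prove that the set has Hausdorff dimension at most $2(2u-t)/(u(2-t))$. This is sharp on an explicit interval for every $t\in(1,2)$. We also find the sharp first-order behaviour at $u=t/2$ for every $t\in(0,2)$.

## 1. Introduction

For $E\subset\mathbb R^2$ and $e\in S^1$, write $\pi_e(z)=z\cdot e$ and
$$X(E,u)=\{e\in S^1:\dim_P\pi_eE\le u\}.$$
The packing dimension of almost every projection is given by the dimension profile of Falconer and Howroyd [FH]. Angelini [An] recently estimated this profile using packing intermediate dimensions. We ask how large the set of exceptional directions can be.

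For Hausdorff dimension this was settled by Ren and Wang [RW], following Bourgain [Bo] and Orponen–Shmerkin [OS1]. The sharp bound is $2u-\dim_HE$. For packing dimension there are two corresponding problems, namely to determine
$$S_H(t,u)=\sup_{\dim_PE\ge t}\dim_HX(E,u),\qquad S_P(t,u)=\sup_{\dim_HE\ge t}\dim_PX(E,u).$$
The suprema are over analytic sets. We assume throughout that
$$0<t<2,\qquad t/2\le u<\min\{t,1\}.$$
For $u<t/2$ there is at most one exceptional pair $\pm e$. If both $E$ and $X(E,u)$ are measured by packing dimension, the supremum is $1$ already at $u=t/2$ [Or].

### Previous results

Falconer and Howroyd proved that
$$S_H(t,u)\le\Big(\frac1u-\frac1t+\frac12\Big)^{-1};$$
see [FH] and [F2, §3]. Falconer [F1] gave a Fourier-analytic bound that is better for large $t$. For $t\le1$, Orponen [Or] proved
$$S_P(t,u)\le\min\Big\{\frac{ut}{t+u(t-1)},\ u+\frac{2(2u-t)(1-t)}{t}\Big\}.$$
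None of these bounds tends to $0$ as $u\downarrow t/2$. Orponen conjectured in the introduction of [Or] that the packing dimension of the exceptional set does tend to $0$. The survey [F2, §3] records the state of these problems in 2026.

### New results

**Theorem A.**

1. We have
$$2u-t\le S_P(t,u)\le\frac{2u-t}{\min\{t-u,\,1-t+u\}}.$$
In particular, Orponen's conjecture holds.
2. There is an absolute constant $c_0>0$ such that
$$S_P(t,u)=2u-t\qquad\text{whenever } 2u-t\le c_0\min\{t,2-t\}.$$
3. For $1<t<2$, $S_P(t,u)\to1$ as $u\uparrow1$. So the identity in (2) does not hold for all $u$.

**Theorem B.**

1. We have
$$S_H(t,u)\le\frac{2(2u-t)}{u(2-t)}.$$
2. Equality holds whenever the right side is at most $2u-1$. For each $t\in(1,2)$ this includes a nondegenerate interval of values of $u$ starting at $t/2$.
3. For every $t\in(0,2)$,
$$\lim_{u\downarrow t/2}\frac{S_H(t,u)}{2u-t}=\frac{4}{(2-t)\max\{1,t\}}.$$

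For example, $S_H(3/2,4/5)=1/2$. The two earlier bounds give $12/13$ and $4/5$, while the answer to the Hausdorff dimension problem is $1/10$.

The exact values of $S_H$ and $S_P$ outside the stated ranges are not determined here.

Theorem B(1) is a case of an estimate for packing intermediate dimensions. Let $0<\vartheta\le1$. By [An, Theorem 4.3], $\dim_{P,\vartheta}\mu$ is the supremum of the $t$ with the following property: for $\mu$-almost every $z$ there are arbitrarily small $\rho$ with $\mu(B(z,r))\le r^t$ for all $r\in[\rho,\rho^\vartheta]$. At $\vartheta=1$ this is $\dim_P\mu$. Its limit as $\vartheta\to0$ is the quasi-Hausdorff dimension $\dim_{qH}\mu$.

**Theorem C.** Let $\mu$ be a finite Borel measure with $\dim_{P,\vartheta}\mu\ge t$, and let $E$ be analytic with $\mu(E)>0$. Put $a_0=\vartheta(1-t/2)$ and $b_0=\max\{1,a_0/(1-u)\}$. Then
$$\dim_HX(E,u)\le\frac{2ub_0-t}{b_0-a_0}.$$
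In particular, $\dim_HX(E,u)\le2u-t$ if $\dim_{qH}\mu\ge t$.

### Method

The only deep result we use is the discretised Furstenberg estimate of [RW]. A bound on the packing dimension of a projection constrains every scale. To use this, we record the masses of rectangles of all sizes and eccentricities in one Lipschitz function of two variables, and apply [RW] inside every rectangle. The upper bounds then become statements about Lipschitz functions.

Limiting submodular branching functions of several variables were used by Cohen, Pohoata and Zakharov [CPZ]. Decomposing a branching function into superlinear pieces is a standard device; see [OS1, OS2]. Theorem C follows quickly from it. The main work is in Theorems A(2), B(2) and B(3).

Logarithms are to base $2$, and $|A|_\delta$ denotes the $\delta$-covering number. For real $\theta$ we write $\pi_\theta(x,y)=y-\theta x$.

## 2. Branching pairs

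Given $F:[0,\infty)^2\to[0,\infty)$ and $\psi:[0,\infty)\to[0,\infty)$, write
$$\phi_\ell(a)=F(a,a+\ell),\qquad f(a)=F(a,a),\qquad g(b)=F(0,b).$$
For $0<s\le1$, call $(\ell,M)$ an **$s$-window** if $\psi(\ell+y)\ge\psi(\ell)+sy$ for $0\le y\le M$. Put
$$H_s(r)=\min\{r,(r+s)/2,1\}.$$

**Definition.** $(F,\psi)$ is a **branching pair** if the following hold.

- **(F1)** $F(0,0)=\psi(0)=0$, and both functions are nondecreasing and $1$-Lipschitz in each variable.
- **(F2)** $F(a,b')-F(a,b)\ge F(a',b')-F(a',b)$ whenever $a\le a'$ and $b\le b'$.
- **(F3)** If $(\ell,M)$ is an $s$-window, $0\le r\le2$, and $\phi_\ell(a+y)\ge\phi_\ell(a)+ry$ for $0\le y\le M$, then
$$\phi_{\ell+M}(a)\ge\phi_\ell(a)+MH_s(r).$$

The functions $f$, $g$ and $\psi$ will describe the set, its projections, and the set of directions.

### The Ren–Wang estimate

A $(\delta,s,C)$-set is a nonempty set $A$ with $|A\cap B(x,\rho)|_\delta\le C\rho^s|A|_\delta$ for all $x$ and $\delta\le\rho\le1$.

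**Theorem ([RW, Theorem 4.1]).** Given $s\in(0,1]$, $r\in(0,2]$ and $\varepsilon>0$, there is $\eta>0$ such that the following holds for small $\delta$. Let $\mathcal P$ be a $(\delta,r,\delta^{-\eta})$-set of dyadic $\delta$-squares in $[0,1)^2$. For each $Q\in\mathcal P$, let $\mathcal T(Q)$ be a $(\delta,s,\delta^{-\eta})$-set of $\sim M$ dyadic $\delta$-tubes meeting $Q$. Then
$$\Big|\bigcup_Q\mathcal T(Q)\Big|\gtrsim M\delta^{-H_s(r)+\varepsilon}.$$
Here a dyadic tube is the union of the lines whose (slope, intercept) lies in a given dyadic $\delta$-square.

**Lemma 2.1.** Given $s,r,\varepsilon$ as above, there is $\eta>0$ such that the following holds for small dyadic $\delta$. Let $\mu,\nu$ be probability measures on $[0,1)^2$ and $[0,1)$, and let $(\mu\times\nu)(G)\ge\delta^\eta$. Suppose that
$$\mu(Q)\le\delta^{-\eta}\rho^r,\qquad\nu(I)\le\delta^{-\eta}\rho^s$$
whenever $Q$ and $I$ are a dyadic square and a dyadic interval of side $\rho\in[\delta,1]$ and $Q\times I$ meets $G$. Then, with $G_\theta=\{z:(z,\theta)\in G\}$,
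$$\max_\theta|\pi_\theta G_\theta|_\delta\ge\delta^{-H_s(r)+\varepsilon}.$$

*Proof.* Consider the $\delta$-squares and $\delta$-intervals meeting the two projections of $G$. Discard those of mass less than $\delta^3$ and pigeonhole. We obtain a family $\mathcal Q$ of squares of comparable mass, and a family $\mathcal I$ of intervals of comparable mass, whose product contains a part of $G$ of measure at least $\delta^{2\eta}$. These families are a $(\delta,r,\delta^{-O(\eta)})$-set and a $(\delta,s,\delta^{-O(\eta)})$-set.

For each $I\in\mathcal I$ choose $\theta_I\in I$ so that $G_{\theta_I}$ meets as many squares of $\mathcal Q$ as possible. Then a proportion $\delta^{O(\eta)}$ of the squares $Q$ meet $G_{\theta_I}$ for at least $M=\delta^{O(\eta)}|\mathcal I|$ intervals $I$. For each such $Q$ and $M$ such intervals, take the dyadic tube of a line of slope $\theta_I$ through a point of $Q\cap G_{\theta_I}$. At most $O(|\mathcal I|\max_\theta|\pi_\theta G_\theta|_\delta)$ tubes occur. Apply the theorem with $\varepsilon/2$. ∎

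### Passing to a limit

Let $\mathcal R^\theta_{i,j}$ be the partition of the plane into the parallelograms $\{x\in I,\ \pi_\theta(x,y)\in J\}$, where $I$ and $J$ are dyadic intervals of lengths $2^{-i}$ and $2^{-j}$. Let $R^\theta_{i,j}(z)$ be the cell containing $z$. Let $I_l(\theta)$ be the dyadic interval of length $2^{-l}$ containing $\theta$.

**Lemma 2.2.** Let $\mu_n,\nu_n$ be probability measures on $[0,1)^2$ and $[0,1)$, given for infinitely many $n$. Along a subsequence there are sets $G_n$ with $(\mu_n\times\nu_n)(G_n)\ge1/n$, and a branching pair $(F,\psi)$, such that
$$-\tfrac1n\log\mu_n\big(R^\theta_{\lfloor an\rfloor,\lfloor bn\rfloor}(z)\big)\to F(a,b),\qquad-\tfrac1n\log\nu_n\big(I_{\lfloor Ln\rfloor}(\theta)\big)\to\psi(L).$$
The convergence is uniform for $(z,\theta)\in G_n$ and bounded $a,b,L$.

*Proof.* We use two facts about a probability measure $\mu$ and finite partitions. Both follow by summing over cells. If each cell of $\mathcal A$ meets at most $k$ cells of $\mathcal B$, then
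$$\int\frac{\mu(\mathcal A(z))}{\mu(\mathcal B(z))}\,d\mu(z)\le k.$$
If $\mathcal B$ and $\mathcal C$ refine $\mathcal A$, then
$$\int\frac{\mu(\mathcal B(z))\,\mu(\mathcal C(z))}{\mu(\mathcal A(z))\,\mu(\mathcal B(z)\cap\mathcal C(z))}\,d\mu(z)\le1.$$

Let $\theta_0$ be the left endpoint of $I_l(\theta)$. Each cell of $\mathcal R^\theta_{i,i+l}$ meets $O(1)$ cells of $\mathcal R^{\theta_0}_{i,i+l}$, and conversely.

Apply Markov's inequality with threshold $2^{\sqrt n}$. On a set of pairs $(z,\theta)$ of measure at least $1/2$, and for all indices up to $n^2$, the functions $-\log\mu_n(R^\theta_{i,j}(z))$ and $-\log\nu_n(I_l(\theta))$ satisfy (F1) and (F2) with errors $O(\sqrt n)$, and
$$\log\mu_n\big(R^{\theta_0}_{i,i+l}(z)\big)=\log\mu_n\big(R^\theta_{i,i+l}(z)\big)+O(\sqrt n).\tag{2.1}$$

Classify these pairs by the values of the two normalised functions at $a,b,L\in\{0,1/k,\dots,k\}$, rounded to multiples of $1/k$. If $k=k(n)\to\infty$ slowly, some class $G_n$ has measure at least $1/n$. A diagonal argument gives limits $F,\psi$ satisfying (F1) and (F2).

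Now assume the hypotheses of (F3), with $r,M>0$. Put $i=\lfloor an\rfloor$, $l=\lfloor\ell n\rfloor$ and $\delta=2^{-\lfloor Mn\rfloor}$. The sets $R\times I$, where $I=[\theta_0,\theta_0+2^{-l})$ is dyadic and $R\in\mathcal R^{\theta_0}_{i,i+l}$, partition the space of pairs. Choose one in which $G_n$ has relative measure at least $1/n$. Map it onto $[0,1)^2\times[0,1)$ by
$$x'=2^i(x-x_0),\qquad y'=2^{i+l}(y-\theta_0x-y_0),\qquad\theta'=2^l(\theta-\theta_0).$$
Dyadic squares of side $2^{-j}$ correspond to cells of $\mathcal R^{\theta_0}_{i+j,i+l+j}$. By (2.1), the normalised image measures and the image $G'$ of $G_n\cap(R\times I)$ satisfy the hypotheses of Lemma 2.1, for any $\eta>0$ and large $n$.

For fixed $\theta$ we have $\pi_{\theta'}(z')=2^{i+l}\pi_\theta(z)+\text{const}$. The set $R$ is covered by $O(1)$ cells of $\mathcal R^\theta_{i,i+l}$. Comparing the masses of the cells and subcells that meet $(G_n)_\theta$ gives
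$$|\pi_{\theta'}G'_{\theta'}|_\delta\le2^{(\phi_{\ell+M}(a)-\phi_\ell(a)+o(1))n}.$$
Lemma 2.1 now gives (F3). ∎

**Lemma 2.3.** Let $0<t'<t$, $u'>u$ and $s>0$.

(a) Suppose $\dim_HX(E,u)>s$. Assume either the hypotheses of Theorem C, or that $E$ is analytic, $\dim_PE\ge t$ and $\vartheta=1$. Then there is a branching pair with
$$f(a)\ge t'a\quad(\vartheta\le a\le1),\qquad g(b)\le u'b,\qquad\psi(L)\ge sL\quad(b,L\ge0).$$

(b) Suppose $E$ is analytic, $\dim_HE\ge t$ and $\dim_PX(E,u)>s$. Then there is a branching pair with $\psi(1)\ge s$ and
$$f(a)\ge t'a,\qquad g(a)\le u'a,\qquad F(a,0)\le u'a\quad(a\ge0).$$

*Proof.* Choose a nonzero measure $\mu$ with compact support $K\subset E$. In (a) we arrange $\dim_{P,\vartheta}\mu>t'$, either by restricting the given measure or by using $\dim_PE=\sup_\mu\dim_P\mu$ (see [FH]). In (b) we take a Frostman measure of exponent $t'$.

For a rational open disc $U$ meeting $K$ and $C\in\mathbb N$, let $X_{U,C}$ be the set of $e$ such that, for every $\rho\in(0,1)$, the set $\pi_e(K\cap U)$ has at most $C\rho^{-u'}$ points at mutual distances greater than $\rho$. Each $X_{U,C}$ is closed.

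If $e\in X(E,u)$, cover $\pi_eK$ by countably many closed sets of upper box dimension less than $u'$. By Baire's theorem, one of them contains some $\pi_e(K\cap U)$. So the sets $X_{U,C}$ cover $X(E,u)$, and one of them has the relevant dimension greater than $s$.

Fix $e_0$ in this set, and a compact subset $\Theta$ of it that avoids $\pm e_0$ and has dimension greater than $s$. Choose affine coordinates in which $K\subset[0,1)^2$, the projection $\pi_{e_0}$ is the $x$-coordinate, and the projections in $\Theta$ are maps $\pi_\theta$ with $\theta\in[0,1)$. These identifications are up to affine changes of the image with bounded distortion.

In (a), the Borel–Cantelli lemma gives infinitely many $n$ for which
$$Z_n=\{z\in K\cap U:\mu(B(z,\rho))\le4\rho^{t'}\text{ for }2^{-n}\le\rho\le2^{-\vartheta n}\}$$
has measure at least $n^{-2}$. Let $\mu_n$ be the normalised restriction of $\mu$ to $Z_n$. Let every $\nu_n$ be one fixed Frostman measure of exponent $s$ on $\Theta$.

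In (b), let $\mu_n$ be the normalised restriction of $\mu$ to $U$. For infinitely many $n$, let $\nu_n$ be uniform on a $2^{-n}$-separated subset of $\Theta$ with at least $2^{sn}$ points.

Apply Lemma 2.2. The lower bounds on $f$ and $\psi$ are immediate. For $\theta\in\Theta$, only $O(2^{u'j})$ cells of $\mathcal R^\theta_{0,j}$ have positive mass. So the cells of mass less than $2^{-u'j-\sqrt n}$ have total mass $o(1/n)$, and $g(b)\le u'b$. The same argument for $\mathcal R^\theta_{i,0}$ gives $F(a,0)\le u'a$. ∎

## 3. Basic inequalities

Fix a branching pair, and define the **loss**
$$\Lambda_\ell(a)=2g(a+\ell)-\phi_\ell(a).$$

**Lemma 3.1.** Let $(\ell,M)$ be an $s$-window, let $0\le a\le a'\le a+M$, and write $\phi=\phi_\ell$. Let $p\le q$ be the leftmost minimisers on $[a,a']$ of $\phi(x)-sx$ and $\phi(x)-(2-s)x$. For $c\in\{0,a\}$, the increments of $x\mapsto F(c,x+\ell)$ over $[a,p]$, $[p,q]$ and $[q,a']$ are at least
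$$\phi(p)-\phi(a),\qquad\tfrac12\big(\phi(q)-\phi(p)+s(q-p)\big),\qquad a'-q,$$
respectively. Consequently
$$F(a,a'+\ell)\ge\tfrac12\big(\phi(p)+\phi(q)+s(q-p)\big)+a'-q\tag{3.1}$$
and
$$\Lambda_\ell(a')-\Lambda_\ell(a)\ge[\phi(p)-\phi(a)]+s(q-p)+[2(a'-q)-\phi(a')+\phi(q)].\tag{3.2}$$
The three terms in (3.2) are nonnegative. So $\Lambda_\ell$ is nondecreasing if $M>0$.

*Proof.* Take $0=r_0<\dots<r_k=2$, including $s$ and $2-s$. Let $x_i$ be the leftmost minimiser of $\phi(x)-r_ix$ on $[a,a']$, and put $x_{k+1}=a'$. Then $a=x_0\le\dots\le x_{k+1}$, and
$$\phi(x_{i+1})-\phi(x_i)\le r_{i+1}(x_{i+1}-x_i)\qquad(i<k).$$
Property (F3) applies on $[x_i,x_{i+1}]$ with slope $r_i$. Together with (F2), it gives
$$F(c,x_{i+1}+\ell)-F(c,x_i+\ell)\ge(x_{i+1}-x_i)H_s(r_i).$$
Sum over each of the three intervals and let the mesh tend to $0$. ∎

**Lemma 3.2 (comparison).** Let $(\ell,M)$ be an $s$-window. Suppose $\Phi\le\phi_\ell$ on $[a,a+M]$ and all difference quotients of $\Phi$ lie in $[s,2-s]$. Then
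$$\phi_{\ell+M}(a)\ge\tfrac12\big(\Phi(a)+\Phi(a+M)+sM\big).$$

*Proof.* In (3.1), with $a'=a+M$, use $\phi(p)\ge\Phi(a)+s(p-a)$ and $\phi(q)\ge\Phi(a')-(2-s)(a'-q)$. ∎

**Chains.** Fix $L>0$ and slopes $0=s_0<s_1<\dots<s_r\le1$. Put $\ell_0=0$. For $j\ge1$, let $\ell_j$ be the rightmost minimiser of $\psi(x)-s_jx$ on $[0,L]$. Put $M_j=\ell_{j+1}-\ell_j\ge0$. Then $(\ell_j,L-\ell_j)$ is an $s_j$-window for $j\ge1$, and
$$\psi(\ell_{j+1})-\psi(\ell_j)\le s_{j+1}M_j\qquad(0\le j<r).\tag{3.3}$$
Call the chain **full** if $s_r=1$. In that case $\ell_r=L$, and $\sum_js_jM_j\ge\psi(L)-o(1)$ as the mesh of the slopes tends to $0$.

### The upper bound in Theorem A(1)

Take a pair from Lemma 2.3(b). The desired bound is continuous in $t$ and $u$, so we may drop the primes. Put $v=t-u$. By (F2), $F(a,0)\ge f(a)-g(a)\ge va$, and
$$\phi_\ell(a)\ge f(a+\ell)-F(a+\ell,0)+F(a,0)\ge v(2a+\ell).\tag{3.4}$$
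Take a full chain on $[0,1]$ and put $\gamma=\min\{2v,2-2v\}\le1$. Every $s_j$-window is a $\gamma s_j$-window. Start from (3.4) at $\ell_1$ and apply Lemma 3.2 repeatedly, with linear functions of slope $2v$. This gives
$$u\ge g(1)=\phi_1(0)\ge v+\frac\gamma2\sum_js_jM_j.$$
Hence $2u-t\ge\min\{v,1-v\}\,\psi(1)$. ∎

### Theorems C and B(1)

Take a pair from Lemma 2.3(a), again dropping the primes. By (F1),
$$f(x)\ge\min\{2(x-a_0),\,tx,\,t\}.$$
Let $b>b_0$ and $r=t/(b-a_0)\in(0,2)$. By concavity of the right side, $f(x)\ge r(x-a_0)$ on $[a_0,b]$.

Put $s'=\min\{s,r,2-r\}$. Apply Lemma 3.2 to the $s'$-window $(0,b)$, with the function $\Phi$ that vanishes at $a_0$ and has slope $s'$ to its left and slope $r$ to its right. We obtain
$$ub\ge g(b)\ge\min\big\{\tfrac12(t+s(b-a_0)),\ t,\ b-a_0\big\}.$$
If $b_0<b<t/u$, the last two entries exceed $ub$. Letting $b\downarrow b_0$ proves Theorem C when $b_0<t/u$. If $b_0\ge t/u$, then $b_0-a_0=ub_0$ and the claimed bound is at least $1$.

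For $\vartheta=1$ we have $b_0=(1-t/2)/(1-u)$, and the bound is that of Theorem B(1). ∎

## 4. The sharp bound for packing dimension

**Proposition 4.1.** There is an absolute constant $\beta_0>0$ with the following property. Let $\tau=\min\{t,2-t\}$ and $\sigma=2u-t=\beta^3\tau$, where $0<\beta\le\beta_0$. Suppose a branching pair satisfies
$$f(a)\ge ta,\qquad F(a,0)\le ua,\qquad g(a)\le u'a\qquad(a\ge0)$$
for some $u'<u$. Then $\psi(1)<\sigma$.

This gives the upper bound in Theorem A(2), with $c_0=\beta_0^3/2$. Indeed, suppose $\dim_PX(E,u)>2u-t$. Choose $t'<t$ and $u<u'<u''$ close to $t$ and $u$. Apply Lemma 2.3(b) with $s=2u''-t'$, and then the proposition with $(t',u'')$ in place of $(t,u)$.

*Proof.* Suppose $\psi(1)\ge\sigma$. All implied constants are absolute, and $\beta$ is small.

We first show that $\psi$ must have a short window of slope definitely larger than $\sigma$. We then show that $g$ is, on average, nearly linear at the scale of that window. These two facts force the loss to grow faster than the hypotheses allow.

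**Step 0: notation.** Put
$$d(b)=ub-g(b),\qquad e(a)=ua-F(a,0).$$
Then $d,e\ge0$ and $d(b)\to\infty$. By (F2), $d(a)+e(a)\le\sigma a$. Define
$$N_\ell(a)=\phi_\ell(a)-ta-u\ell,\qquad V_\ell(a)=2d(a+\ell)+N_\ell(a)=\sigma a+u\ell-\Lambda_\ell(a).$$
Thus $N_\ell\le V_\ell$ and $V_\ell(0)=-N_\ell(0)=d(\ell)$. If $\ell$ starts a window of positive length, then $V_\ell$ increases at rate at most $\sigma$.

Since $\phi_\ell(a)\ge\max\{f(a),f(a+\ell)-\ell\}$, we have
$$N_\ell\ge-\tau\ell.\tag{4.1}$$
The first inequality in (3.4) gives $N_\ell(a)\ge-\sigma\ell+e(a+\ell)-e(a)$. Integrating,
$$\int_x^{x+y}N_\ell\ge-\sigma\ell(x+y+\ell)\qquad(x,y\ge0).\tag{4.2}$$

If $(\ell,M)$ is an $s$-window with $s\le2\sigma$, and $0\le a'-a\le M$, then
$$V_\ell(a')-V_\ell(a)\le(\sigma-s)(a'-a)+10\beta^3D,\qquad D=\max_{[a+\ell,a'+\ell]}d.\tag{4.3}$$
To see this, use the three intervals of Lemma 3.1, and write $\Delta g$ for the increment of $g(\cdot+\ell)$.

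- On $[a,p]$ the loss increases by at least $\Delta g\ge(s/u)\Delta g\ge s(p-a)-sD/u$.
- On $[p,q]$ it increases by at least $s(q-p)$.
- On $[q,a']$ it does not decrease, and $\Delta g\ge a'-q$ forces $a'-q\le D/(1-u)$.

Since $u(1-u)\ge\tau/5$, (4.3) follows.

**Step 1: lower bounds along a chain.** Define $m$ by
$$\sigma m=\max_{0\le L\le1}(\sigma L-\psi(L)).$$
If $m=0$, then (F3) gives $g(1)\ge u$, a contradiction. So $0<m\le1$.

Take a chain on $[0,1]$ with top slope $s_r=\sigma$ and mesh at most $\sigma m$. Then $\psi(\ell_r)=\sigma(\ell_r-m)$. By (3.3),
$$\sum_{j=0}^{r-1}(\sigma-s_j)M_j\le2\sigma m,\qquad\text{so in particular }\ell_1\le2m.\tag{4.4}$$
Define
$$\Phi_1(a)=ta+u\ell_1+(1-\beta^3)N_{\ell_1}(a)-\sigma\ell_1,$$
$$\Phi_{j+1}(a)=\tfrac12\big(\Phi_j(a)+\Phi_j(a+M_j)+s_jM_j\big).$$
By (4.1), $\Phi_1\le\phi_{\ell_1}$. The difference quotients of $\Phi_1$ lie in $[\beta^3t,\,2-\beta^3(2-t)]\subset[\sigma,2-\sigma]$, and hence so do those of every $\Phi_j$. By Lemma 3.2, $\Phi_j\le\phi_{\ell_j}$ for all $j\ge1$.

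Unwinding the recursion and using (4.4), we get
$$N_{\ell_j}(a)\ge(1-\beta^3)\,\mathbb E\,N_{\ell_1}(a+Z_j)-3\sigma m.$$
Here $Z_j\in[0,1-\ell_1]$ is the sum of a uniformly random subcollection of $M_1,\dots,M_{j-1}$. Put $h=3\tau m$. By (4.1) and (4.2), for $1\le j\le r$,
$$N_{\ell_j}\ge-h,\qquad\int_x^{x+y}N_{\ell_j}\ge-5\sigma m(x+y+1).\tag{4.5}$$

**Step 2: a steeper window.** We claim that $M:=1-\ell_r\le144m$. Suppose not, so that $M>48h/\tau$. Write $N,V$ for $N_{\ell_r},V_{\ell_r}$.

Call $a\ge0$ a *corner* if $N(y)\ge N(a)-\frac\tau2|y-a|$ for all $y\ge0$. For any $x\ge0$, a minimiser $a$ of $N(\cdot)+\frac\tau2|\cdot-x|$ is a corner, and
$$|a-x|\le2(N(x)+h)/\tau.\tag{4.6}$$
If $a<a'\le a+M$ are corners, then $p=a$ and $q=a'$ in Lemma 3.1 for the $\sigma$-window $(\ell_r,M)$. So (3.2) gives $V(a')\le V(a)$.

We have $N(0)\le0$ and $V(0)\le h$. Taking $x=0$ in (4.6) gives a corner $a\le2h/\tau$, and there $V(a)\le2h$.

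Given any corner $a$ with $V(a)\le2h$, take $x=a+M/2$. Then $N(x)\le V(x)\le2h+\sigma M/2$. By (4.6) there is a corner $a'\in[a+M/4,a+3M/4]$, and so $V(a')\le2h$. Repeating this, we find corners $a\to\infty$ with
$$2d(a+\ell_r)=V(a)-N(a)\le3h.$$
This contradicts $d\to\infty$ and proves the claim.

Put $c=1/300$ and $s_*=(1+c)\sigma$. Let $\ell_*$ minimise $\psi(L)-s_*L$ on $[0,1]$. For $1\le L\le1+m/2$ we have $\psi(L)\ge\sigma$, and therefore
$$(\psi(L)-s_*L)-(\psi(\ell_r)-s_*\ell_r)\ge\sigma\big(m/2-c(M+m/2)\big)>0.$$
Hence $(\ell_*,m/2)$ is an $s_*$-window.

**Step 3: $d$ is small on average.** Let $B=10^4$. We prove that
$$\int_1^{B+2}d=O(\beta\tau m).\tag{4.7}$$
Put $K=\beta^{-2}$. If $m\ge1/(2K)$, then (4.7) follows from $d(b)\le\sigma b$. Otherwise choose $k\ge1$ with
$$K\sigma m\le\sigma-s_k\le2K\sigma m.$$
Since $\sigma(\ell_k-m)\le\psi(\ell_k)\le s_k\ell_k$, we have $\ell_k\le\beta^2$. So $(\ell_j,1/2)$ is an $s_j$-window for $1\le j\le k$. For these $j$ put
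$$\varepsilon_j=K(\sigma-s_j)\in[\tau m/\beta,\ \beta\tau].$$
Let $x_0=0$, and let $x_j$ minimise $N_{\ell_j}(x)+\varepsilon_jx$ over $x\ge x_{j-1}$. We follow $N$ and $V$ along the path
$$(x_0,\ell_1)\to(x_1,\ell_1)\to(x_1,\ell_2)\to\dots\to(x_k,\ell_k).$$
At the start, $V+N=0$ and $V\le2\sigma m$. We show inductively that no move increases $V+N$. In particular $N\le0$ at every vertex of the path.

*The move from $x_{j-1}$ to $x_j$ at $\ell_j$.* Let $T_j$ be the decrease of $N$. Then
$$\varepsilon_j(x_j-x_{j-1})\le T_j\le h,$$
so $x_j-x_{j-1}\le3\beta\le1/2$. With $\phi=\phi_{\ell_j}$, we have $\phi(x_j)-\phi(x)\le t(x_j-x)$ for $x\in[x_{j-1},x_j]$. Hence $q=x_j$ in Lemma 3.1. By (3.2), the loss increases by at least
$$\frac{s_j}{t}\big(\phi(x_j)-\phi(x_{j-1})\big)=s_j(x_j-x_{j-1})-\frac{s_j}{t}T_j.$$
So $V$ increases by at most $(\beta^2+\beta^3)T_j$, and $V+N$ decreases by at least $T_j/2$.

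*The move from $\ell_j$ to $\ell_{j+1}$ at $x_j$.* We have
$$V_\ell(x)+N_\ell(x)=2\big(F(x,x+\ell)-F(0,x+\ell)-(t-u)x\big).$$
By (F2), this does not increase with $\ell$. By (F3) with slope $t-\varepsilon_j$, the quantity $N$ decreases by at most
$$\tfrac12(\varepsilon_j+\sigma-s_j)M_j\le K(\sigma-s_j)M_j.$$
So $V$ increases by at most this amount.

Since $V+N\ge-2h$, we have $\sum_jT_j\le4h$. Therefore $x_k\le12\beta$. By (4.4),
$$V_{\ell_k}(x_k)\le2\sigma m+8\beta^2h+2K\sigma m=O(\beta\tau m).$$

Let $V^*$ be the maximum of $V_{\ell_k}$ on $[x_k,B+2]$. On this interval $2d(\cdot+\ell_k)\le V^*+h$. Apply (4.3) on $O(1)$ intervals of length at most $1/2$. Since $\sigma-s_k\le2\beta\tau m$, we get
$$V^*\le O(\beta\tau m)+O(\beta^3)(V^*+h).$$
Hence $V^*\le O(\beta\tau m)$. Now integrate $2d(\cdot+\ell_k)=V_{\ell_k}-N_{\ell_k}$ over $[x_k,B+2]$ and use (4.5). Since $x_k+\ell_k\le1$, this proves (4.7).

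**Step 4: contradiction.** Divide $[2,B]$ into equal intervals $J$ of length between $m/4$ and $m/2$. Put $\gamma=c/80$. Call $J$ *good* if $d\le\gamma\tau m$ on $J+\ell_*$, and *bad* otherwise. By (4.3), $V_{\ell_*}$ decreases by at least $c\sigma|J|/2$ across each good interval.

The difference quotients of $d$ lie in $[u-1,u]$, and $\min\{u,1-u\}\le\tau$. So if $d(x)>\gamma\tau m$, the integral of $d$ over $[x-\gamma m,x+\gamma m]$ is at least $\gamma^2\tau m^2/2$. Choose one such point for each bad interval. The corresponding neighbourhoods have bounded overlap. By (4.7), the bad intervals have total length $O(\beta)\le1$.

For $a\le B$, the good intervals contained in $[0,a]$ therefore cover all of it except a set of length at most $4$. Also $V_{\ell_*}(0)\le\sigma$. Hence
$$N_{\ell_*}(a)\le V_{\ell_*}(a)\le6\sigma-c\sigma a/2\qquad(0\le a\le B).$$
It follows that
$$\int_0^BN_{\ell_*}\le6\sigma B-c\sigma B^2/4<-\sigma(B+1),$$
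which contradicts (4.2). ∎

## 5. The sharp first-order bound for $t<1$

For $t\ge1$, the upper bound in Theorem B(3) follows from B(1). For $t<1$ it follows from Lemma 2.3(a) and the next proposition.

**Proposition 5.1.** Consider a sequence of branching pairs and parameters with
$$f(1)\ge t,\qquad g(b)\le ub,\qquad\psi(L)\ge sL\quad(b,L\ge0).$$
Suppose $t\to t_*\in(0,1)$ and $0<w:=2u-t\to0$. Then $\limsup s/w\le4/(2-t_*)$.

*Proof.* We suppress the sequence index and pass to subsequences freely. We may assume $s\ge w$. The loss $\Lambda_0$ is nondecreasing, with $\Lambda_0(0)=0$ and $\Lambda_0(1)\le w$. In particular $t\le f(1)\le2u$. We may assume that $f\to f_*$ locally uniformly, and then $f_*(1)=t_*$.

**Three inequalities.** Every sufficiently fine full chain on $[0,L]$ has $\ell_1=0$.

Suppose $f(a+y)\ge f(a)+y$ for $0\le y\le L$, with equality at $y=L$. Apply Lemma 3.2 along such chains, with linear functions of slope $1$. This gives $F(a,a+L)\ge f(a)+(L+\psi(L))/2$. By (F2),
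$$\Lambda_0(a+L)-\Lambda_0(a)\ge\psi(L).\tag{5.1}$$

The right side of (3.1) is at least $\phi(p)+s(a'-p)$, where $s$ is the slope of the window. So a bound $\phi_{\ell_j}(x)\ge\min\{t,2x+C\}$ for all $x$ implies $\phi_{\ell_{j+1}}(x)\ge\min\{t,2x+C+s_jM_j\}$. Starting from $f(x)\ge\min\{t,t-2(1-x)\}$, we get
$$\phi_L\big(1-\psi(L)/2\big)\ge t\qquad(L\le1).\tag{5.2}$$

Let $\Sigma$ be the support of the measure $d\psi$. Every interval on which $\psi$ increases contains the start of a window of positive length. By continuity, $\Lambda_\ell$ is nondecreasing for all $\ell\in\Sigma$. By (F2), and by (3.1) for the window $(0,\ell)$,
$$\Lambda_\ell(a)\ge\Lambda_0(a)+\phi_\ell(a)-f(a)\ge\Lambda_0(a)+\tfrac12\big(f(a+\ell)-f(a)\big).$$
Compare this with $\Lambda_\ell(1-\psi(\ell)/2)$ and use (5.2). For $\ell\in\Sigma\cap[0,1]$ and $0\le a\le1-\psi(\ell)/2$, we obtain
$$\Lambda_0(a)+\tfrac12\big(f(a+\ell)-f(a)\big)\le w+2u\ell-u\psi(\ell).\tag{5.3}$$

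**Case 1: along a subsequence there are $\ell\in\Sigma$ with $\ell\to0$ and $\ell/w\to\infty$.** By (5.3), $f_*$ is $2t_*$-Lipschitz on $[0,1]$.

Apply (3.2) to $\Lambda_0$ on $[0,1]$. Both bracketed terms tend to $0$. Since $f_*(1)=t_*$, the first forces $p\le1/2+o(1)$. Since $2t_*<2$, the second forces $q\to1$. Thus $w\ge(1/2-o(1))s$, which is stronger than required.

**Case 2: for some fixed $C\ge2$, $\Sigma\cap[Cw,1/C]$ is eventually empty.** Put
$$\ell^-=\max(\Sigma\cap[0,Cw]),\qquad\ell^+=\min\big(\{1/2\}\cup(\Sigma\cap[1/C,\infty))\big).$$
Let $P=\psi(\ell^-)=\psi(\ell^+)$. Then
$$\ell^-\ge P\ge s\ell^+\ge w/C.$$

We first determine the shape of $f_*$. Put $\sigma=1/(2C^2)$ and $M=Cw$, and let $\ell$ minimise $\psi(L)-\sigma L$ on $[0,M]$. This function is nonnegative on $[M,2M]$, so $(\ell,M)$ is a $\sigma$-window. Moreover,
$$\Lambda_\ell(1)-\Lambda_\ell(0)\le w+2u\ell=O(M).$$

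Let $D_i\in[0,2]$ be the average slopes of $\phi_\ell$ on consecutive intervals of length $M/2$ in $[0,1]$. Apply (3.2) to the union of the $i$-th and $(i+1)$-th intervals. If $q$ is in its right half, the loss increases by at least $\sigma MD_i/4$. If $q$ is in its left half, the loss increases by at least $M(2-D_{i+1})/2$. Therefore
$$\sum_i\min\{D_i,2-D_{i+1}\}=O(1),$$
with a constant depending on $C$. Each term dominates $(D_i-D_{i+1})_+$. So $\sum_i|D_{i+1}-D_i|$ and $\sum_i\min\{D_i,2-D_i\}$ are bounded.

Since $\phi_\ell\to f_*$, the derivative $f_*'$ on $[0,1]$ has bounded variation and takes only the values $0$ and $2$. Hence it equals $2$ exactly on a finite union of separated intervals $J_1<\dots<J_r$, of total length $t_*/2$.

Let $\ell^+\to L_*>0$. If $L_*<1/2$, then eventually $\ell^+\in\Sigma$, and (5.3) gives $\min\{|J_i|,L_*\}\le t_*L_*$. Since $t_*<1$, this means $|J_i|\le t_*L_*$. So in all cases
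$$rL_*\ge1/2.\tag{5.4}$$

For $i<r$, the function $f_*(x)-x$ has a strict local maximum at the right endpoint of $J_i$. Any small fixed neighbourhood of this endpoint therefore eventually contains an interval to which (5.1) applies, of length bounded away from $0$. Each of these intervals contributes loss at least $P$.

Choose $a$ in the middle third of $J_r$ with $f(a+\ell^-)-f(a)\ge(2-o(1))\ell^-$. This is possible by averaging. Then $\Lambda_0(a)\ge(r-1)P$, and (5.3) gives
$$w\ge(r-1)P+(1-2u-o(1))\ell^-+uP\ge(r-u-o(1))P.$$
Finally use $r-u\ge r(1-u)$, $P\ge s\ell^+$ and (5.4). We obtain $w\ge\frac12(1-t_*/2-o(1))s$. ∎

## 6. Sharpness in Theorem B

Small square grids are the classical examples for the drop of packing dimension under projection [Jä]. Rational directions are the classical source of exceptional sets [KM].

We add a small vertical displacement $T(x)$ to each column of the grid. After rescaling, every line of the grid with rational slope becomes part of a translate of the graph of $T$. We choose $T$ so that this graph has many small projections of its own.

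### The displacement

The following is a sheared version of the digit construction of Orponen and Ren [OR].

Let $A,C\ge2$ and $k\ge1$ be integers. Put
$$B=A^2C,\qquad N=B^k,\qquad W=(k+1)AC,\qquad\Gamma=\{0,1/N,\dots,1-1/N\}.$$
Each $x\in\Gamma$ has a unique expansion
$$x=\sum_{0\le i<k}B^{-i}\Big(\frac{a_i}A+\frac{b_i}B\Big),\qquad0\le a_i<A,\quad0\le b_i<AC,$$
with integer digits. Define
$$T(x)=\sum_{0\le i<k}B^{-i}\frac{b_i}{AC}\in[0,1].$$
For integer digits $0\le c_j<C$, put $\zeta=\sum_{j\ge0}B^{-j}c_j/C$ and $\xi=\zeta/(1+\zeta/A)$. Then
$$T(x)-\xi x=\frac{1-\xi/A}{AC}\sum_{l\ge0}B^{-l}\Big(b_l-\sum_{i+j=l}a_ic_j\Big),$$
where $a_l=b_l=0$ for $l\ge k$. Each bracket is an integer in $(-kAC,AC)$. Hence the set $Y_\xi=\{T(x)-\xi x:x\in\Gamma\}$ satisfies
$$|Y_\xi|_{B^{-l}}\lesssim kW^l\quad(l\ge0),\qquad\#Y_\xi\le W^k\ \text{ if }c_j=0\text{ for all }j\ge1.\tag{6.1}$$

### Intersecting sets of directions

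**Lemma 6.1.** Let $0<s<1$. Let $\nu_n$ be probability measures on $\mathbb R$, each with bounded density, converging weakly to Lebesgue measure on $[0,1]$. Suppose that for every $0<s'<s$ and all intervals $I$,
$$\nu_n(I)\le C|I|+\eta_n(s')|I|^{s'},\qquad\text{where }\eta_n(s')\to0.$$
Then there is a sequence $n_j$, growing as fast as we like, such that
$$\dim_H\{\theta:\operatorname{dist}(\theta,\operatorname{supp}\nu_{n_j})\le2^{-2n_j}\text{ for all }j\}\ge s.$$

*Proof.* Take $s_j\uparrow s$, and let $\mu_0$ be Lebesgue measure on $[0,1]$. Suppose $\mu_{j-1}$ has density at most $D$.

Choose a dyadic $r_j$ with $4DCr_j^{1-s_j}\le1$, and for $j>1$ also $r_j\le\min\{r_{j-1}/2,2^{-2n_{j-1}}\}$. Then choose $n_j$ so large that $4D\eta_{n_j}(s_j)\le1$ and $\nu_{n_j}(J)\ge r_j/2$ for all dyadic $J\subset[0,1]$ of length $r_j$. Put
$$\mu_j=\sum_J\frac{\mu_{j-1}(J)}{\nu_{n_j}(J)}\,\nu_{n_j}|_J\le2D\nu_{n_j}.$$
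Then $\mu_j(I)\le|I|^{s_j}$ for $|I|\le r_j$.

Later steps preserve the masses of dyadic intervals of length at least $r_{j+1}$. So the weak limit $\mu$ is supported within $r_{j+1}$ of $\operatorname{supp}\nu_{n_j}$, and $\mu(I)\lesssim|I|^{s_j}$ for $r_{j+1}\le|I|\le r_j$. The mass distribution principle completes the proof. ∎

### The set

Let $h=t/2<u$ and $\kappa=(u-h)/(1-u)$, so that $h+\kappa=u(1+\kappa)$.

**Proposition 6.2.** Let $y_0\ge0$ and $\lambda=h+\kappa+y_0$, and suppose $s:=2\kappa/\lambda<1$. Suppose that for all large $n$ we have $N=2^{(h+o(1))n}$, a function $T:\Gamma\to[0,1]$, and a probability measure $\omega_n$ on $[0,1]$, such that:

- $\omega_n(I)\lesssim|I|^s$ for $|I|\ge2^{-2n}$;
- $|Y_\xi|_{2^{-yn}}\le2^{(u(y+y_0)+o(1))n}$, uniformly for $\xi\in\operatorname{supp}\omega_n$ and $0\le y\le2$.

Then $S_H(t,u)\ge s$.

*Proof.* Put $\epsilon=2^{-\lambda n}$, $Q=\lceil2^{\kappa n}\rceil$ and
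$$E_n=2^{-(1-h)n}\{(x,\ y+\epsilon T(x)):x,y\in\Gamma\}.$$
Let $\nu_n$ be the law of
$$p/q+\epsilon(\xi+2^{-2n}U).$$
Here $p/q$ is uniform among the Farey fractions of order $Q$, $\xi$ has law $\omega_n$, $U$ is uniform on $[0,1]$, and the three are independent.

There are $\asymp Q^2$ Farey fractions. They are $Q^{-2}$-separated and equidistribute in $[0,1]$. Also $\epsilon\ll Q^{-2}\le\epsilon^s$. Hence, for $s'<s$,
$$\nu_n(I)\lesssim|I|+Q^{-2}(|I|/\epsilon)^{s'}\le|I|+\epsilon^{s-s'}|I|^{s'}.$$
Lemma 6.1 gives a rapidly growing sequence $n_j$ and a set $\Theta$ with $\dim_H\Theta\ge s$.

Let $\theta\in\Theta$ and $n=n_j$, so that $\theta=p/q+\epsilon\xi+O(2^{-2n})$. We claim that, uniformly in $b$,
$$|\pi_\theta E_n|_{2^{-bn}}\le2^{(ub+o(1))n}\qquad(b\ge1-h).\tag{6.2}$$

For $b\le1+\kappa$, this follows from the diameter of $E_n$, since $b-1+h\le ub$. For $b\ge2$, it follows from $\#E_n=N^2$.

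For $1+\kappa\le b\le2$, use
$$\pi_\theta(x,y+\epsilon T(x))=(y-px/q)+\epsilon(T(x)-\xi x)+O(2^{-2n}).$$
The first term takes $O(NQ)=2^{(u(1+\kappa)+o(1))n}$ values. So, up to a negligible error, $\pi_\theta E_n$ lies in that many translates of $2^{-(1+\kappa+y_0)n}Y_\xi$. If $b\le1+\kappa+y_0$, each translate needs $O(1)$ intervals. Otherwise, by hypothesis, each needs at most $2^{(u(b-1-\kappa)+o(1))n}$ intervals. This proves (6.2).

Let $E=\sum_jE_{n_j}$, a compact set. Every nonempty relatively open subset of $E$ contains a translate of $E_{n_j}$ for all large $j$. The set $E_n$ has $2^{(t+o(1))n}$ points, at mutual distances at least $2^{-(1+o(1))n}$. So every such open subset has upper box dimension at least $t$. By Baire's theorem, $\dim_PE\ge t$.

For $2^{-(1-h)n_{j+1}}<r\le2^{-(1-h)n_j}$,
$$|\pi_\theta E|_r\lesssim|\pi_\theta E_{n_j}|_r\prod_{i<j}\#E_{n_i}.$$
The product is $2^{o(n_j)}$. By (6.2), $\overline{\dim}_B\,\pi_\theta E\le u$ for every $\theta\in\Theta$. ∎

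**Proof of Theorem B(2).** The case $u=t/2$ follows from B(1). Otherwise take $y_0=0$. Then
$$s=\frac{2\kappa}{h+\kappa}=\frac{2(2u-t)}{u(2-t)}\le2u-1<1.$$
Choose
$$k=\lfloor\sqrt n\rfloor,\qquad A=\lceil2^{(1-s)hn/(2k)}\rceil,\qquad C=\lceil A^{2s/(1-s)}\rceil.$$
Then $N=2^{(h+o(1))n}$, $B=2^{o(n)}$, $C\ge B^s$ and $W=B^{(1+s)/2+o(1)}$.

Let $\omega_n$ be the law of $\xi$ when the digits $c_j$ are independent and uniform. The map $\zeta\mapsto\xi$ is uniformly bi-Lipschitz. So an interval $I$ of length $\rho B^{-j}$, with $1/B\le\rho\le1$, has mass
$$\omega_n(I)\lesssim C^{-j}(\rho+1/C)\lesssim|I|^s.$$
By (6.1), $|Y_\xi|_{2^{-yn}}\le2^{((1+s)y/2+o(1))n}$. Since $(1+s)/2\le u$, Proposition 6.2 applies. ∎

**Proof of the lower bound in Theorem B(3).** For $t>1$ it follows from B(2). Let $t\le1$, so $h\le1/2$.

Fix $k$ and put $\lambda=1/2+1/k$ and $s=2\kappa/\lambda$. Let $u$ be so close to $h$ that $ks\le h(1/(2k)-\kappa)$. Then $y_0=1/2-h+1/k-\kappa>0$. Choose
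$$A=\lceil2^{(h/(2k)-s)n}\rceil,\qquad C=\lceil2^{2sn}\rceil,$$
so that $N=2^{(h+o(1))n}$.

Let $c_0$ be uniform, let $c_j=0$ for $j\ge1$, and let $\omega_n$ be the law of $\xi$. Then $\omega_n(I)\lesssim|I|+1/C\lesssim|I|^s$ for $2^{-2n}\le|I|\le1$. By (6.1), up to $o(1)$,
$$\frac1n\log|Y_\xi|_{2^{-yn}}\le\frac12\min\{y,h\}+\frac h{2k}+ks\le h(y+y_0).$$
The last step uses $\frac12\min\{y,h\}\le h(y+\frac12-h)$, which holds because $h\le1/2$.

Since $h<u$, Proposition 6.2 gives
$$S_H(t,u)\ge\frac{2u-t}{(1-u)(1/2+1/k)}.$$
Let $u\downarrow t/2$ and then $k\to\infty$. ∎

## 7. Sharpness in Theorem A

For $D\subset\mathbb N$, let $K(D)=\{\sum_{i\in D}\epsilon_i2^{-i}:\epsilon_i\in\{0,1\}\}$. Its Hausdorff and packing dimensions are the lower and upper densities of $D$. Both examples below have
$$E=K(D_1)\times K(D_2),\qquad\Theta=K(D_3).$$

**The lower bound $S_P(t,u)\ge2u-t$.** Assume $s=2u-t>0$. Let $L_1=2$ and $L_{j+1}=L_j^6$. Let $P(\gamma,L)$ be the set of positive integers congruent modulo $L$ to one of $1,\dots,\lfloor\gamma L\rfloor$. Put
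$$D_1=\bigcup_jP(t-u,L_j)\cap(L_j^2,L_{j+1}^2],\qquad D_2=\bigcup_jP(u,L_j)\cap(L_j^2,L_{j+1}^2],$$
$$D_3=\bigcup_jP(s,L_j)\cap(L_j^4,L_j^5].$$
The sets $D_1$ and $D_2$ have densities $t-u$ and $u$, and $D_3$ has upper density $s$. So $\dim_HE\ge t$ and $\dim_P\Theta=s$.

Fix $\theta\in\Theta$ and an integer $b$ with $L_j^3\le b<L_{j+1}^3$, where $j$ is large. At scale $2^{-b}$ we may truncate $z\in E$ after $b$ digits and $\theta$ after $L_j^5$ digits. The remaining nonzero digits of $\theta$ lie in both $P(s,L_j)$ and $P(s,L_{j+1})$.

Split $z=z_0+z_1+z_2$ at the digit positions $L_j^2$ and $L_{j+1}^2$. There are $2^{o(b)}$ choices of $z_0$. Let $i\in\{1,2\}$ and $L=L_{j+i-1}$. Since $(t-u)+s=u$,
$$\pi_\theta z_i=\sum_lm_l\,2^{-lL-\lfloor uL\rfloor},\qquad m_l\in\mathbb Z,\quad|m_l|\le(b+1)2^{uL}.$$
As $\log b=o(L)$, each $m_l$ has $2^{(u+o(1))L}$ possible values.

Terms with $lL\ge b$ contribute $O(b2^{-b})$. The nonzero terms have $lL\le L_{j+1}^2+L_j^5$ when $i=1$, and $lL\ge L_{j+1}^2$ when $i=2$. So the blocks that matter have total length at most $(1+o(1))b$. Hence $|\pi_\theta E|_{2^{-b}}\le2^{(u+o(1))b}$, and $\dim_P\pi_\theta E\le u$. This completes the proofs of A(1) and A(2). ∎

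**Proof of Theorem A(3).** Let $\gamma>0$ be small and let $R\ge\gamma^{-2}$ be an integer. Put
$$D_1=\mathbb N\setminus\bigcup_k((1-2\gamma)R^k,R^k],\qquad D_2=\mathbb N\setminus\bigcup_k((1-\gamma)R^k,R^k],$$
$$D_3=\mathbb N\cap\bigcup_k(R^k,\gamma R^{k+1}].$$
Then $\dim_HE\ge2-6\gamma\ge t$, $\dim_P\Theta\ge1-\gamma$, and $D_1+D_3\subset D_2$.

For $z\in E$ and $\theta\in\Theta$ it follows that $\pi_\theta z=\sum_{l\in D_2}m_l2^{-l}$, with integers $|m_l|\le l$. The set $D_2\cap[1,b]$ consists of $O(\log b)$ runs of consecutive integers, and a run of length $n$ contributes $O(b2^n)$ possible values. So $\overline{\dim}_B\,\pi_\theta E$ is at most the upper density of $D_2$, which is at most $1-\gamma/R$. Thus $S_P(t,u)\ge1-\gamma$ for $u\ge1-\gamma/R$. ∎
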